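\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}{\Large\sc
Caffarelli-Kohn-Nirenberg inequality\\
and sharp comparison of sphere areas\\
on metric measure spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.1cm}

\begin{abstract}
\noindent We show that an $L^p$ Caffarelli-Kohn-Nirenberg inequality on
a proper metric measure space, with no doubling, density or curvature
hypothesis, implies at every scale a sharp lower bound for a mean of
order $-1/(p-1)$ of the areas of the spheres about the base point. The
order is optimal, the bound comes from a monotonicity formula, and
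equality at one scale characterizes volume cones. We also determine all
averages over the radius for which a sharp comparison holds. The volume
growth theorem of Krist\'aly and Ohta follows, without its density
hypothesis and for the whole two-weight family. For the interpolation
inequalities with three weights, we prove that sharp volume growth can
fail.
\bigskip

\noindent {\it Keywords}: Caffarelli-Kohn-Nirenberg inequality; volume
comparison; monotonicity formula; volume cones.

\noindent {\it MSC}: 46E35, 53C23, 26D15.
\end{abstract}

\section{Introduction and statement of main results}

Let $n\ge2$ be an integer, $1<p<q<\infty$, and let $a,b\in\R$ satisfy
\begin{equation}\label{par}
\kappa:=\frac nq-a=\frac np-1-b>0 .
\end{equation}
We write $p',q'$ for the conjugate exponents and put
\[
N:=\frac{pq}{q-p}=\frac n{1+b-a},\qquad
\beta:=\frac{\kappa(q-p)}{p-1},\qquad
\sigma:=\frac{\beta}{p'}=\frac{q\kappa}{N}.
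\]
Compactly supported radial Lipschitz functions on $\R^n$ satisfy the
\emph{Caffarelli-Kohn-Nirenberg inequality} \cite{CKN}
\[
\left(\int_{\R^n}\frac{|u|^q}{|x|^{aq}}\,dx\right)^{\frac1q}
\le K\left(\int_{\R^n}\frac{|Du|^p}{|x|^{bp}}\,dx\right)^{\frac1p}.
\]
Here $K$ denotes the best constant for radial functions. By a theorem of
Bliss \cite{Bliss} it is attained by $(1+|x|^\beta)^{-p/(q-p)}$. It is
also the best constant for arbitrary functions when $a=b=0$ (Aubin
\cite{Aubin}, Talenti \cite{Talenti}), and when
\begin{equation}\label{KOrange}
p=2,\qquad b=0,\qquad 0\le a<1,\qquad n\ge3
\end{equation}
(Lieb \cite{Lieb}). Our aim is to find out which sharp volume
comparisons are implied by such an inequality on a metric measure space.

Throughout, $(X,d)$ is a proper metric space, and $\mu$ is a Borel
measure which is positive and finite on every open ball $B(x,\rho)$. We
fix a non-isolated point $x_0\in X$ and set $d_0:=d(x_0,\cdot)$. For
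$C>0$ the inequality in question is
\[
\left(\int_X\frac{|u|^q}{d_0^{aq}}\,d\mu\right)^{\frac1q}
\le C\left(\int_X\frac{|Du|^p}{d_0^{bp}}\,d\mu\right)^{\frac1p}
\quad\text{for all }u\in{\rm Lip}_0(X),
\eqno{({\bf CKN})_C^{x_0}}
\]
where ${\rm Lip}_0(X)$ consists of the compactly supported Lipschitz
functions, $|Du|$ is the local Lipschitz constant, and $0\cdot\infty=0$.
If $a\ge0$, the inequality itself prevents $x_0$ from being isolated.

In the range \eqref{KOrange}, Krist\'aly and Ohta \cite[Theorem~1.1]{KO}
worked under the two further hypotheses
\begin{description}
\item[{\rm $({\bf VD})^n_{C_0}$}]
$\mu(B(x,R))\le C_0(R/\rho)^n\mu(B(x,\rho))$ whenever $x\in X$ and
$0<\rho<R$;
\item[{\rm $({\bf AR})^n_{x_0}$}]
$\liminf_{\rho\to0}\mu(B(x_0,\rho))/(\omega_n\rho^n)=1$,
\end{description}
where $\omega_n$ is the volume of the Euclidean unit ball. They deduced
from $({\bf CKN})_C^{x_0}$ that
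\begin{equation}\label{KOest}
\mu(B(x,\rho))\ge C_0^{-1}(K/C)^N\omega_n\rho^n
\qquad\text{for all }x\in X,\ \rho>0 .
\end{equation}
This generalized results of Ledoux \cite{Ledoux} and of do Carmo and Xia
\cite{dCX} on manifolds of non-negative Ricci curvature. Tokura, Adriano
and Xia \cite{TAX} treated a family of weighted interpolation
inequalities under the same two hypotheses.

Without such hypotheses, lower volume bounds with non-sharp constants are
classical (see \cite{Aku,Carron96} and, for weights, \cite{Minerbe}).
Ledoux \cite[p.~362]{Ledoux2} asked whether the sharp Sobolev inequality
alone forces all balls of a manifold to have at least Euclidean volume.
Carron \cite{Carron} obtained the sharp lower bound for
$\lim_{\rho\to\infty}\mu(B(x_0,\rho))/\rho^n$ when this limit exists, and
Krist\'aly \cite{Kr} extended his result to metric measure spaces and to
many other inequalities. Xu and Zhang \cite{XZ} derived a volume
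monotonicity from an infinite sequence of weighted inequalities of
uncertainty type.

Our main theorem uses a single inequality, holds at every scale, and
controls spheres as well as balls. Put
\[
V(\rho):=\mu(B(x_0,\rho)\setminus\{x_0\}),\qquad
\Theta(\rho):=\frac{V(\rho)}{\omega_n\rho^n},\qquad
S(\rho):=\frac{V'(\rho)}{n\omega_n\rho^{n-1}} .
\]
The derivative $V'$ exists almost everywhere and plays the role of the
area of the sphere. For $R>0$ let $\pi_R$ be the probability measure on
$(0,\infty)$ proportional to
\[
\frac{(\rho/R)^{q\kappa}}{\left(1+(\rho/R)^\beta\right)^{N-1}}\,
\frac{d\rho}{\rho}.
\]

\begin{theorem}\label{main}
Let $1<p<q<\infty$ and $a,b$ satisfy \eqref{par}. Suppose that
$({\bf CKN})_C^{x_0}$ holds on $(X,d,\mu)$, and put $\Lambda:=(K/C)^N$.
Then, for every $R>0$,
\begin{equation}\label{mainineq}
\mathcal M(R):=\int_0^\infty\left(\frac\Lambda S\right)^{\frac1{p-1}}d\pi_R\le1
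\qquad\text{and}\qquad
\int_0^\infty\left(\frac\Lambda\Theta\right)^{\frac1{p-1}}d\pi_R\le1 .
\end{equation}
Moreover:
\begin{enumerate}[{\rm (i)}]
\item The function $R\longmapsto R^\sigma(1-\mathcal M(R))$ is
non-decreasing.
\item Equality holds in one of the inequalities \eqref{mainineq} for some
$R>0$ if and only if $V(\rho)=\Lambda\omega_n\rho^n$ for all $\rho>0$.
\item The exponent in $\mathcal M$ is optimal. For each $s>1/(p-1)$ there
is a space satisfying $({\bf CKN})_C^{x_0}$ for some $C$ on which
$\int S^{-s}\,d\pi_R=\infty$ for all $R>0$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
(a) For $p=2$ the theorem says that the \emph{harmonic} mean of $S$ with
respect to $\pi_R$ is at least $\Lambda$. The measure $\pi_R$, and the
use of a differential inequality in the scale parameter, come from
\cite{Ledoux,dCX,KO}. Indeed, for absolutely continuous $V$, Step~3 of
the proof in \cite{KO} bounds the \emph{arithmetic} mean of $S$, under
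$({\bf VD})^n_{C_0}$ and $({\bf AR})^n_{x_0}$.

(b) A bound on the arithmetic mean says nothing when distant spheres are
very large. In contrast, \eqref{mainineq} always gives
$\pi_R\{S\le\eps\Lambda\}\le\eps^{1/(p-1)}$.

(c) The new point in the proof is to insert the Euclidean extremals into
the \emph{dual} of the radial inequality. The resulting estimate is
concave in $S^{-1/(p-1)}$, so it implies its own linearization.
\end{remark}

One may ask whether $\pi_R$ can be replaced by a more concentrated
measure. Our second result identifies all possible replacements. Let
$\hat\pi_R:=\pi_R+\sigma^{-1}R\,\partial_R\pi_R$, a signed measure of
total mass one.

\begin{theorem}\label{char}
Fix $n,p,q,a,b$ as above. For an absolutely continuous probability
measure $\eta$ on $(0,\infty)$, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\int S\,d\eta\ge\Lambda$ for all $(X,d,\mu)$, $x_0$ and $C$ as in
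Theorem~$\ref{main}$;
\item $\int(\Lambda/S)^{1/(p-1)}\,d\eta\le1$ for all such $(X,d,\mu)$,
$x_0$ and $C$;
\item $\eta=\int\hat\pi_R\,d\lambda(R)$ for some probability measure
$\lambda$ on $(0,\infty)$.
\end{enumerate}
For an arbitrary probability measure $\eta$, each of {\rm (i)} and
{\rm (ii)} with $\Theta$ in place of $S$ is equivalent to {\rm (iii)} for
the image $\tilde\eta$ of $ny^{n-1}dy|_{(0,1)}\otimes\eta$ under
$(y,\rho)\longmapsto y\rho$. All these statements fail if $\eta$ has
bounded support.
\end{theorem}

Thus every sharp lower bound for an average of areas or volumes is a
consequence of the monotonicity in Theorem~\ref{main}. We next state some
applications to volume growth and rigidity.

\begin{theorem}\label{appl}
Under the assumptions of Theorem~$\ref{main}$ the following hold.
\begin{enumerate}[{\rm (i)}]
\item We have $\Theta\ge c\Lambda$ on $(0,\infty)$, where
$c=\bigl(\int_0^1y^{n/(p-1)}d\pi_1(y)\bigr)^{p-1}$. Furthermore,
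$\limsup_{\rho\to\infty}\Theta(\rho)\ge\Lambda$, and in the case of
equality the limit exists. If $({\bf VD})^n_{C_0}$ holds, then so does
\eqref{KOest}.
\item If $\Theta(\rho)\le\Lambda+o(\rho^{-\sigma})$ as $\rho\to\infty$,
then $\Theta\equiv\Lambda$.
\item Let $X$ be a complete $n$-dimensional Riemannian manifold with its
volume measure, and let ${\rm Ric}\ge(n-1)G(d_0)$ for a continuous
function $G$ on $[0,\infty)$. Suppose that the solution of
$\varphi''+G\varphi=0$, $\varphi(0)=0$, $\varphi'(0)=1$ is positive on
$(0,\infty)$. Then
\[
C\ge K\left(\int_0^\infty
\left(\frac{\rho}{\varphi(\rho)}\right)^{\frac{n-1}{p-1}}d\pi_R(\rho)
\right)^{\frac{p-1}N}\qquad\text{for all }R>0,
\]
and equality for one $R$ implies that $X$ is isometric to $\R^n$.
\end{enumerate}
\end{theorem}

Finally we consider the interpolation inequalities of \cite{CKN},
\begin{equation}\label{three}
\|d_0^{-a}u\|_{L^q(\mu)}\le
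C\,\|d_0^{-b}|Du|\|_{L^p(\mu)}^{\theta}\,
\|d_0^{-\gamma}u\|_{L^r(\mu)}^{1-\theta},\qquad u\in{\rm Lip}_0(X).
\end{equation}
For these we drop \eqref{par} and redefine $N$ and $K$. We call the
parameters \emph{admissible} if $p,q,r\in[1,\infty)$, $0<\theta<1$,
$\max\{aq,bp,\gamma r\}<n$, and
\begin{gather*}
\frac nq-a=\theta\Bigl(\frac np-1-b\Bigr)
+(1-\theta)\Bigl(\frac nr-\gamma\Bigr),\\
0<\frac1N:=\frac\theta p+\frac{1-\theta}r-\frac1q\le\frac\theta n .
\end{gather*}
Then \eqref{three} holds on $\R^n$ by \cite{CKN}. Let $K$ and
$K^\downarrow$ be its best constants for radial functions and for radial
non-increasing functions, respectively.

\begin{theorem}\label{interp}
{\rm (i)} Let the parameters be admissible with $a\ge0$, and let
$d_0^{-\gamma r}$ be locally $\mu$-integrable. Then \eqref{three} implies
$\limsup_{\rho\to\infty}\Theta(\rho)\ge(K^\downarrow/C)^N$.

{\rm (ii)} For every $n\ge2$ there are admissible parameters and a space
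satisfying \eqref{three} and $({\bf VD})^n_{C_0}$, for some $C$ and
$C_0$, such that $\sup_{\rho>0}\Theta(\rho)<(K/C)^N$.
\end{theorem}

\begin{remark}\rm
(a) Theorem~\ref{appl}(i) gives \eqref{KOest} in the whole range
\eqref{par}, without $({\bf AR})^n_{x_0}$. For balls with arbitrary
centers and $a>0$ in \eqref{KOrange}, the factor $C_0^{-1}$ cannot be
improved; see Example~\ref{ex}.

(b) In Theorem~\ref{appl}(iii) the function $G$ may change sign and need
not decay. Compare \cite{PV,TAX}, where its negative part must satisfy an
integral condition.

(c) Two questions are left open. We do not know the best exponent in the
second inequality of \eqref{mainineq}. Also, the example for
Theorem~\ref{interp}(ii) has $p$ large, and we do not know whether one
exists with $p\le n$. The examples for Theorems~\ref{main}(iii),
\ref{char} and \ref{interp}(ii) are weighted half-lines, and we make no
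claim about realizing them on Riemannian manifolds.
\end{remark}

Theorems~\ref{main} and \ref{char} are proved in Sections~\ref{s2} and
\ref{s3}. Section~\ref{s4} contains the applications, and
Section~\ref{s5} deals with \eqref{three}. The letter $c$ stands for
positive constants which may change from line to line, and $\|\cdot\|_p$
is the norm of $L^p(\R,dt)$.

\section{Proof of Theorem~\ref{main}}\label{s2}

Replacing $\mu$ by $\Lambda^{-1}\mu$ changes $C$ into $K$, so in
Steps~1--5 we assume that $C=K$ and $\Lambda=1$. Set
\[
\delta:=\frac\kappa\beta=\frac{p-1}{q-p},\qquad
k:=p'\delta=\frac p{q-p},\qquad l:=q\delta .
\]
We shall use the identities
\begin{equation}\label{ids}
l=(k+1)(p-1),\qquad p(1+\delta)=l+1,\qquad N=kq=(k+1)p=k+l+1 .
\end{equation}

\begin{step}\rm
We begin by passing to the variable $t=\beta\log\rho$. Let $\nu$ be the
image of the measure $\beta(n\omega_n)^{-1}d_0^{-n}\mu$ on
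$X\setminus\{x_0\}$ under $\beta\log d_0$. It is a locally finite measure
on $\R$ whose absolutely continuous part has density
$h(t):=S(e^{t/\beta})$. Since $x_0$ is not isolated,
$\nu((-\infty,t))>0$ for every $t$. Define
\[
Tf(t):=\int_t^\infty e^{\delta(t-s)}f(s)\,ds,\qquad
K_*:=K\beta\left(\frac{n\omega_n}\beta\right)^{\frac1N}.
\]
For $f\in C_c(\R)$, consider $u=e^{-\delta t}Tf(t)$ with
$t=\beta\log d_0$. This is a $C^1$ function of $d_0$ which is constant
near $x_0$ and vanishes outside a ball. Hence $u\in{\rm Lip}_0(X)$ and
$|Du|\le\beta e^{-\delta t}|f(t)|/d_0$. As $d_0^{n-aq}=e^{q\delta t}$ and
$d_0^{n-p-bp}=e^{p\delta t}$, the inequality $({\bf CKN})_K^{x_0}$ gives
$\|Tf\|_{L^q(\nu)}\le K_*\|f\|_{L^p(\nu)}$.

By approximation in $L^p(\nu+dt)$ and Fatou's lemma, this remains true
for bounded Borel functions $f$ with compact support. We may set $f=0$ on
a Lebesgue null set carrying the singular part of $\nu$ without changing
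$Tf$. Monotone convergence then yields
\begin{equation}\label{oneD}
\|Tf\|_{L^q(h\,dt)}\le\|Tf\|_{L^q(\nu)}\le K_*\|f\|_{L^p(h\,dt)}
\qquad\text{for all Borel }f\ge0 .
\end{equation}

For $X=\R^n$ we have $\nu=dt$, and the same change of variables shows
that $K_*$ is the norm of $T:L^p(\R)\longrightarrow L^q(\R)$. Bliss's
theorem \cite{Bliss} states that, among non-negative $g$ of given
positive norm in $L^p(0,\infty)$, the integral
$\int_0^\infty(\int_0^xg)^qx^{-1-q/p'}dx$ is maximal exactly for the
functions of the form $g(x)=c_1(1+c_2x^{q/p-1})^{-q/(q-p)}$ with
$c_1,c_2>0$. Substituting $x=e^{-kt}$ and $f(t)=x^{1/p}g(x)$, we find
that the non-negative maximizers for $T$ are exactly the positive
multiples of the translates of
\[
f_0(t):=ke^{(1+\delta)t}(1+e^t)^{-k-1},\qquad\text{with}\qquad
Tf_0(t)=e^{\delta t}(1+e^t)^{-k}.
\]
\end{step}

\begin{step}\rm
Put $m:=h^{-1/(p-1)}$, with $m=\infty$ where $h=0$. We claim that
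\begin{equation}\label{apriori}
\sup_{t\in\R}J(t)<\infty,\qquad\text{where}\qquad
J(t):=\int_t^\infty m(s)e^{k(t-s)}\,ds .
\end{equation}
This bound takes the place of both $({\bf VD})^n_{C_0}$ and
$({\bf AR})^n_{x_0}$.

As in Muckenhoupt \cite{Muck}, we test \eqref{oneD} with
$f(s)=\min\{m(s),j\}\,e^{k(t-s)/p}\,{\bf 1}_{(t,\infty)}(s)$. Let
$J_j(t)$ be defined like $J(t)$, with $\min\{m,j\}$ in place of $m$. Then
$\int f^ph\le J_j(t)$, and $Tf(\tau)=e^{\delta(\tau-t)}J_j(t)$ for
$\tau<t$. Dividing by $J_j(t)^{1/p}$ and letting $j\to\infty$, we get
\begin{equation}\label{muck}
J(t)^{\frac1{p'}}
\left(\int_{(-\infty,t)}e^{l(\tau-t)}\,d\nu(\tau)\right)^{\frac1q}\le K_* .
\end{equation}
So $J$ is finite, hence continuous and positive, and $h>0$ almost
everywhere. For $0<\eps\le1$, H\"older's inequality gives
\[
\eps^p\le\int_{t-\eps}^th\cdot\left(\int_{t-\eps}^tm\right)^{p-1}
\le\int_{t-\eps}^th\cdot\bigl(e^kJ(t-\eps)\bigr)^{p-1}.
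\]
Together with \eqref{muck} this shows that
$J(t)\le c\,\eps^{-pp'/q}J(t-\eps)^{p/q}$, with $c$ independent of $t$
and $\eps$. Taking successively $\eps=2^{-1},\dots,2^{-j}$, we obtain
\[
J(t)\le J(t-1+2^{-j})^{(p/q)^j}
\prod_{i=1}^j\bigl(c\,2^{ipp'/q}\bigr)^{(p/q)^{i-1}} .
\]
As $j\to\infty$ the first factor tends to $1$, and the product converges
to a number independent of $t$. This proves \eqref{apriori}.
\end{step}

\begin{step}\rm
We now dualize \eqref{oneD}. Let
$T^*\phi(s):=\int_{-\infty}^se^{\delta(t-s)}\phi(t)\,dt$. For
$f,\phi\ge0$ we have
\[
\int_\R f\,T^*\phi=\int_\R\phi\,Tf
\le K_*\|h^{-1/q}\phi\|_{q'}\|h^{1/p}f\|_p ,
\]
and therefore
\begin{equation}\label{dual}
\|h^{-1/p}T^*\phi\|_{p'}\le K_*\|h^{-1/q}\phi\|_{q'} .
\end{equation}
For $\phi_0:=(Tf_0)^{q-1}$, a direct integration using \eqref{ids} gives
$T^*\phi_0(t)=l^{-1}e^{(l-\delta)t}(1+e^t)^{-l}$. This is a multiple of
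$f_0^{p-1}$, so
\[
\|T^*\phi_0\|_{p'}\|f_0\|_p=\int_\R f_0\,T^*\phi_0=\|Tf_0\|_q^q
=K_*\|f_0\|_p\|\phi_0\|_{q'} .
\]
In other words, $\phi_0$ gives equality in \eqref{dual} when $h\equiv1$.
Introduce the probability densities $P_0:=(Tf_0)^q/\|Tf_0\|_q^q$ and
$P_1:=f_0^p/\|f_0\|_p^p$, and put
\[
M_i(\xi):=\int_\R P_i(t-\xi)m(t)\,dt,\qquad i=0,1 .
\]
We apply \eqref{dual} to $\phi_0(\cdot-\xi)$ and then use Jensen's
inequality. The result is
\begin{equation}\label{key}
M_1(\xi)\le\left(\int_\R P_0(t-\xi)\,m(t)^{\frac{p-1}{q-1}}\,dt
\right)^{\frac{p'}{q'}}\le M_0(\xi)^{\frac pq}.
\end{equation}
\end{step}

\begin{step}\rm
Let $P$ be the probability density proportional to
$e^{lt}(1+e^t)^{-k-l}$. In the variable $t$, the measure $\pi_R$ is
$P(t-\xi)\,dt$ with $\xi=\beta\log R$, so that
\[
\mathcal M(R)=M(\xi):=\int_\R P(t-\xi)m(t)\,dt .
\]
By \eqref{apriori} and the exponential decay of $P$ and $P'$, the
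function $M$ is bounded and of class $C^1$. By \eqref{ids}, $P_0$ is
proportional to $P/(1+e^t)$ and $P_1$ to $Pe^t/(1+e^t)$. Since
$P'=\bigl(l-(k+l)e^t/(1+e^t)\bigr)P$, it follows that $P_0=P+P'/k$ and
$P_1=P-P'/l$. Hence
\begin{equation}\label{L}
L:=P-p'P'=(k+1)P_1-kP_0=N\left(\frac{P_1}p-\frac{P_0}q\right).
\end{equation}
As $p/q=k/(k+1)$, concavity gives $M_0^{p/q}\le(kM_0+1)/(k+1)$. Thus
\eqref{key} implies
\begin{equation}\label{linear}
M(\xi)+p'M'(\xi)=\int_\R L(t-\xi)m(t)\,dt\le1
\qquad\text{for all }\xi\in\R .
\end{equation}
Equivalently, $e^{\xi/p'}(1-M(\xi))$ is non-decreasing, which is (i).
This function tends to $0$ as $\xi\to-\infty$, because $M$ is bounded.
Therefore $M\le1$.
\end{step}

\begin{step}\rm
We turn to balls and to the case of equality. Since $V$ is
non-decreasing, $\Theta(\rho)\ge\int_0^1S(y\rho)\,ny^{n-1}dy$. By
Jensen's inequality,
\begin{equation}\label{jensen}
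\Theta(\rho)^{-\frac1{p-1}}\le\int_0^1S(y\rho)^{-\frac1{p-1}}\,ny^{n-1}dy .
\end{equation}
The dilation by $y$ carries $\pi_R$ to $\pi_{yR}$. So
\begin{equation}\label{balls}
\int_0^\infty\Theta^{-\frac1{p-1}}\,d\pi_R
\le\int_0^1\mathcal M(yR)\,ny^{n-1}dy\le1 ,
\end{equation}
and \eqref{mainineq} is proved.

If equality holds in either part of \eqref{mainineq}, then $M(\xi_0)=1$
for some $\xi_0$. By (i) we have $M=1$ on $(-\infty,\xi_0]$, hence
$M_0=M_1=1$ there. Both inequalities in \eqref{key} are then equalities.
By strict concavity $m$ is constant almost everywhere, and so $h=1$
almost everywhere. Now \eqref{oneD} gives
$\|Tf_0\|_{L^q(\nu)}\le\|Tf_0\|_q$. As $Tf_0>0$, the measure $\nu$ has no
singular part, and $\Theta\equiv1$. The converse in (ii) is clear.
\end{step}

\begin{step}\rm
It remains to prove (iii). Given a bounded Borel function $h$ on $\R$
which is positive almost everywhere, let $X_h$ be the half-line
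$[0,\infty)$ with $x_0=0$ and
\[
d\mu=n\omega_n\,h(\beta\log\rho)\,\rho^{n-1}d\rho .
\]
Each $u\in{\rm Lip}_0(X_h)$ equals $e^{-\delta t}Tf$ with
$f=-e^{\delta t}\,du/dt\in L^p(\R)$. So $X_h$ satisfies
$({\bf CKN})_C^{0}$ as soon as
\begin{equation}\label{conv}
\|Tf\|_{L^q(h\,dt)}\le(C/K)K_*\|f\|_{L^p(h\,dt)}
\qquad\text{for all }0\le f\in L^p(\R).
\end{equation}
For later use we note that $X_h$ satisfies $({\bf VD})^n_{C_0}$ with
$C_0=\sup h/\inf h$ if $\inf h>0$. Indeed,
$\rho^{-n}\bigl((x+\rho)^n-(x-\rho)_+^n\bigr)$ is non-increasing in
$\rho$.

Take $h(t)=\min\{1,|t|^{1/s}\}$ with $s>1/(p-1)$. The integrals of
$h^{-1/(p-1)}$ over unit intervals are bounded, so
$F_j:=\int_j^{j+1}f\le c\,(\int_j^{j+1}f^ph)^{1/p}$ for $j\in\mathbb Z$.
On $[j,j+1]$ we have $Tf\le e^\delta\sum_{i\ge j}e^{-\delta(i-j)}F_i$.
Young's inequality and the inclusion $\ell^p\subset\ell^q$ give
\eqref{conv} for some $C$. On the other hand, $h^{-s}=1/|t|$ near $t=0$,
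so $\int S^{-s}d\pi_R=\infty$ for all $R$. \hfill$\square$
\end{step}

\section{Proof of Theorem~\ref{char}}\label{s3}
\setcounter{step}{0}

We keep the notation of Section~\ref{s2}. In the variable $t$, the
measure $\hat\pi_R$ has density $L(t-\beta\log R)$. If $w$ is the density
of $\eta$ in this variable, then (iii) says that $w=L*\lambda$ for a
probability measure $\lambda$ on $\R$. Integrating \eqref{linear} against
$\lambda$, as \eqref{apriori} allows, we see that (iii) implies (ii).
Jensen's inequality shows that (ii) implies (i). To get from (i) to (iii)
we prove that \eqref{linear} is, to first order, the only constraint.

\begin{step}\rm
Suppose that $f_j\ge0$, $\|f_j\|_p=1$ and $\|Tf_j\|_q\to K_*$. We claim
that, along a subsequence, suitable translates of $f_j$ converge to
$f_0/\|f_0\|_p$ in $L^p(\R)$. Such compactness is known for general
convolution operators \cite{KS}; we include the short argument, which
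follows Lieb \cite{Lieb}.

Since $\|Tf_j\|_q^q\le\delta^{-p}\|Tf_j\|_\infty^{q-p}$, after
translations we have $Tf_j(0)\ge c>0$. Along a subsequence $f_j$
converges weakly to some $f\ge0$. Then $Tf_j\to Tf$ pointwise, so
$f\ne0$. For a bounded interval $I$, dominated convergence gives
$T((f_j-f){\bf 1}_I)\to0$ in $L^q$, while
$\limsup_j\|f_j{\bf 1}_{\R\setminus I}\|_p^p\le1-\|f{\bf 1}_I\|_p^p$.
Letting $I$ increase to $\R$, we find
$\limsup_j\|T(f_j-f)\|_q\le K_*(1-\|f\|_p^p)^{1/p}$. The Brezis-Lieb
lemma \cite{BL} says that
$\|Tf_j\|_q^q=\|Tf\|_q^q+\|T(f_j-f)\|_q^q+o(1)$. Hence
\[
1\le\|f\|_p^q+\bigl(1-\|f\|_p^p\bigr)^{q/p}.
\]
As $q>p$, this forces $\|f\|_p=1$. So $f_j\to f$ strongly, and $f$ is a
maximizer. The claim follows from Bliss's theorem.
\end{step}

\begin{step}\rm
Let $z\in L^\infty(\R)$ satisfy
\begin{equation}\label{strict}
\inf_{\xi\in\R}\int_\R L(t-\xi)z(t)\,dt>0 .
\end{equation}
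We show that $X_{1+\eps z}$ satisfies $({\bf CKN})_K^0$ for all small
$\eps>0$. Otherwise, by \eqref{conv}, there are $\eps_j\downarrow0$ and
$f_j\ge0$ with $\|f_j\|_p=1$ such that, for $h_j:=1+\eps_jz$,
\[
Q_j:=\|Tf_j\|_{L^q(h_jdt)}\big/\|f_j\|_{L^p(h_jdt)}>K_* .
\]
Then $\|Tf_j\|_q\to K_*$. By Step~1 there are $\xi_j\in\R$ such that,
along a subsequence, both $f_j^p-P_1(\cdot-\xi_j)$ and
$(Tf_j)^q/\|Tf_j\|_q^q-P_0(\cdot-\xi_j)$ tend to $0$ in $L^1$. Using
\eqref{L}, we obtain
\[
Q_j=\|Tf_j\|_q\left(1-\frac{\eps_j}N\int_\R L(t-\xi_j)z(t)\,dt
+o(\eps_j)\right)<K_*
\]
for large $j$, a contradiction.
\end{step}

\begin{step}\rm
Assume that (i) holds on the spaces $X_h$. Then $w$ belongs to the closed
convex cone in $L^1(\R)$ generated by the translates of $L$. If it did
not, the Hahn-Banach theorem would provide $z\in L^\infty(\R)$ with
$\int zw<0$ and $\int L(t-\xi)z(t)\,dt\ge0$ for all $\xi$. Since
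$\int L=1$, adding a small positive constant to $z$ ensures
\eqref{strict} and keeps $\int zw<0$. By Step~2, for small $\eps$ the
space $X_{1+\eps z}$ has $\Lambda=1$ and $\int S\,d\eta<1$, contrary to
(i).

Thus $L*\lambda_j\to w$ in $L^1$ for some positive measures $\lambda_j$,
whose masses tend to $1$. A subsequence converges vaguely to a measure
$\lambda$. As $L$ is continuous and vanishes at infinity,
$L*\lambda_j\to L*\lambda$ pointwise. So $w=L*\lambda$ almost everywhere,
and integration shows that $\lambda(\R)=1$. This is (iii).

Now let $\eta$ be arbitrary. If $\tilde\eta$ satisfies (iii), then
\eqref{jensen} gives (ii) for $\Theta$ and $\eta$, and hence (i) for
$\Theta$ and $\eta$. Conversely, $\int\Theta\,d\eta=\int S\,d\tilde\eta$
on every $X_h$, so (i) for $\Theta$ implies (iii) for $\tilde\eta$.

Finally, $L$ extends to a bounded holomorphic function on the strip
$|{\rm Im}\,t|<\pi/2$. Hence $L*\lambda$ is real analytic, and it cannot
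vanish on a half-line. If $\eta$ has bounded support, then so does
$\tilde\eta$, and neither of them satisfies (iii). \hfill$\square$
\end{step}

\section{Applications: volume growth and rigidity}\label{s4}

\noindent{\it Proof of Theorem~$\ref{appl}$.} (i) The second inequality
in \eqref{mainineq} can be written as
\begin{equation}\label{scaled}
\int_0^\infty\bigl(\Lambda/\Theta(Ry)\bigr)^{\frac1{p-1}}\,d\pi_1(y)\le1 .
\end{equation}
For $y<1$ we have $\Theta(Ry)\le y^{-n}\Theta(R)$, which gives
$\Theta(R)\ge c\Lambda$. Letting $R\to\infty$ in \eqref{scaled} and using
Fatou's lemma, we get
$\Theta^*:=\limsup_{\rho\to\infty}\Theta(\rho)\ge\Lambda$.

Suppose that $\Theta^*=\Lambda$, but $\Theta(R_j)\le(1-\eps)\Lambda$ for
some $R_j\to\infty$. Then $\limsup_j\Theta(R_jy)\le\Lambda$ for every
$y$, with strict inequality when $1-\eps<y^n<1$. By Fatou's lemma this
contradicts \eqref{scaled}.

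If $({\bf VD})^n_{C_0}$ holds, we conclude as in \cite{KO}:
\[
C_0\frac{\mu(B(x,\rho))}{\omega_n\rho^n}
\ge\limsup_{R\to\infty}\frac{\mu(B(x,R))}{\omega_nR^n}
\ge\limsup_{R\to\infty}\frac{V(R-d_0(x))}{\omega_nR^n}=\Theta^*\ge\Lambda .
\]

(ii) Suppose that $\Theta\not\equiv\Lambda$. By parts (i) and (ii) of
Theorem~\ref{main}, $1-\mathcal M(R)\ge cR^{-\sigma}$ for $R\ge1$. Put
$\zeta(\rho):=\rho^\sigma\bigl(1-(\Lambda/\Theta(\rho))^{1/(p-1)}\bigr)_+$.
For $R\ge2$, \eqref{balls} gives
\[
\int_0^\infty\zeta(Ry)\,y^{-\sigma}d\pi_1(y)
\ge R^\sigma\int_{1/2}^1\bigl(1-\mathcal M(yR)\bigr)ny^{n-1}dy\ge c>0 .
\]
By hypothesis $\zeta$ is bounded and tends to $0$ at infinity. Moreover
$y^{-\sigma}$ is $\pi_1$-integrable, since $\sigma<q\kappa$. So the left
side tends to $0$ as $R\to\infty$, a contradiction.

(iii) Bishop's comparison theorem gives
$S(\rho)\le(\varphi(\rho)/\rho)^{n-1}$ almost everywhere, and the
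estimate follows from $\mathcal M(R)\le1$. In the case of equality we
have $\mathcal M(R)=1$, and
$(\varphi(\rho)/\rho)^{n-1}=S(\rho)=\Lambda$ almost everywhere. Hence
$\Lambda=1$, $\varphi(\rho)=\rho$ and $G\equiv0$. So ${\rm Ric}\ge0$ and
$\Theta\equiv1$, and the equality case of Bishop's theorem shows that $X$
is isometric to $\R^n$. \hfill$\square$

\medskip

For $a=b=0$ we have $\sigma=1$, and $o(\rho^{-1})$ cannot be replaced by
$O(\rho^{-1})$ in (ii). Indeed, take $X_h$ with $h\equiv1$ and move the
base point to $x_0=1$. Then $\Lambda=1$ and $\Theta(\rho)=(1+1/\rho)^n$
for $\rho>1$.

The next example shows that $C_0^{-1}$ in \eqref{KOest} cannot be
replaced by a larger number depending only on $n$, $a$ and $C_0$.

\begin{example}\label{ex}\rm
Assume \eqref{KOrange} with $a>0$, and let $C_0\ge1$. Fix a unit vector
$e\in\R^n$. Let $w_j=C_0^{-1}$ on $B(e,1/j)$ and $w_j=1$ elsewhere, where
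$j\ge4$. The measure $\mu_j=w_j\,dx$ satisfies $({\bf VD})^n_{C_0}$ and
$({\bf AR})^n_0$, and $\mu_j(B(e,\rho))=C_0^{-1}\omega_n\rho^n$ for
$\rho\le1/j$. So it is enough to check that the best constants $C_j$ in
$({\bf CKN})^0_{C_j}$ satisfy $\limsup_jC_j\le K$.

Let $u_j\in{\rm Lip}_0(\R^n)$ with $\int|Du_j|^2d\mu_j=1$. Along a
subsequence, $u_j$ converges weakly in $\dot H^1(\R^n)$ to some $u$. As
$q<2n/(n-2)$, the functions $v_j:=u_j-u$ tend to $0$ in $L^q(B(e,1/2))$.
Choose a smooth function $0\le\chi\le1$ which vanishes on $B(e,1/4)$ and
equals $1$ outside $B(e,1/2)$, and put $\tilde u_j:=u+\chi v_j$. Then
$|x|^{-a}(\tilde u_j-u_j)\to0$ in $L^q(\R^n)$. Since $\chi^2\le w_j$ and
$w_jDu\to Du$ in $L^2$, we also have
\[
\int|D\tilde u_j|^2dx=\int|Du|^2dx+\int\chi^2|Dv_j|^2dx+o(1)
\le\int|Du_j|^2d\mu_j+o(1).
\]
The Euclidean inequality for $\tilde u_j$ now yields
$\||x|^{-a}u_j\|_{L^q(\mu_j)}\le K+o(1)$.
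\end{example}

\section{Interpolation inequalities: proof of
Theorem~\ref{interp}}\label{s5}

\subsection{The asymptotic estimate}

We may assume that
$\Theta^*=\limsup_{\rho\to\infty}\Theta(\rho)<\infty$. In this subsection
$\nu$ is the image of $(n\omega_n)^{-1}d_0^{-n}\mu|_{\{d_0\ge1\}}$ under
$\log d_0$. Then $\sup_t\nu([t,t+1])<\infty$.

We first check that $\nu(\R)=\infty$. The space $X$ is unbounded, as
otherwise $u\equiv1$ violates \eqref{three}. Given $x$ with
$R:=d_0(x)\ge2$, put
\[
Z_j:=\{|d_0/R-1|<1/4+2^{-j}\},\qquad y_j:=R^{-n}\mu(Z_j),\qquad j\ge2 .
\]
Apply \eqref{three} to a $(2^{j+2}/R)$-Lipschitz cut-off function which
is supported in $Z_j$ and equals $1$ on $Z_{j+1}$. This gives
$y_{j+1}\le c\,2^{jq}y_j^{1+q/N}$, with $c$ independent of $R$. If $y_2$
were below a suitable constant independent of $R$, then $y_j$ would tend
to $0$. That is impossible, because each $Z_j$ contains $B(x,R/4)$. So
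$\nu([\log(R/2),\log(3R/2)])\ge c>0$ for arbitrarily large $R$, and
$\nu(\R)=\infty$.

Let $v\not\equiv0$ be a non-increasing $C^1$ function on $[0,\infty)$
with compact support, constant near $0$. Let $Q$ be the constant for
which $v(|x|)$ gives equality in \eqref{three} on $\R^n$. By
approximation, $K^\downarrow$ is the supremum of these numbers $Q$. Set
\[
\phi_0(y):=v(y)^qy^{-aq},\qquad \phi_1(y):=|v'(y)|^py^{-bp},\qquad
\phi_2(y):=v(y)^ry^{-\gamma r},
\]
and $A_i(R):=\int_X\phi_i(d_0/R)\,d\mu\big/\int_{\R^n}\phi_i(|x|/R)\,dx$.
Define $s$ by $1/s=1/q+1/N$. Inequality \eqref{three} for $v(d_0/R)$ and
the inequality of arithmetic and geometric means give
\begin{equation}\label{amgm}
(Q/C)^sA_0^{s/q}\le A_1^{s\theta/p}A_2^{s(1-\theta)/r}
\le\frac{s\theta}pA_1+\frac{s(1-\theta)}rA_2 .
\end{equation}
In particular $A_0$ is finite. Any fixed ball about $x_0$ therefore
contributes $O(R^{-c})$ to each $A_i(R)$ as $R\to\infty$. Since $\phi_0$
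is non-increasing, the layer cake formula shows that
$\limsup_{R\to\infty}A_0(R)\le\Theta^*$. So, given $\eps>0$,
\begin{equation}\label{low}
A_0(R)^{s/q}\ge(\Theta^*+\eps)^{-s/N}A_0(R)\qquad\text{for large }R .
\end{equation}
Furthermore, $A_i(e^\xi)=\int k_i(t-\xi)\,d\nu(t)+O(e^{-c\xi})$, where
$k_i$ is the probability density proportional to $e^{nt}\phi_i(e^t)$.
These densities decay exponentially, and consequently
\[
\int_0^\Xi A_i(e^\xi)\,d\xi=\nu([0,\Xi])+O(1)
\qquad\text{as }\Xi\to\infty,\quad i=0,1,2 .
\]
We integrate \eqref{amgm} and \eqref{low} in $\xi=\log R$, divide by
$\nu([0,\Xi])$ and let $\Xi\to\infty$. This gives
$Q/C\le(\Theta^*+\eps)^{1/N}$, and (i) follows. \hfill$\square$

\subsection{A counterexample}
\setcounter{step}{0}

Fix $\alpha\ge\max\{36,n+3\}$. We shall choose $q$, $p$ and $\lambda$
large, in this order, and take
\[
\theta=1-\frac2\alpha,\qquad r=2,\qquad
a=\frac nq-\frac{2\lambda}\alpha,\qquad
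b=\frac np-1,\qquad \gamma=\frac n2-\lambda .
\]
Here $1/N=\theta/p+1/\alpha-1/q$ and $1/\alpha<\theta/n$, so these
parameters are admissible when $q$ and $p$ are large. The space will be
$[0,\infty)$ with $x_0=0$ and
$d\mu=n\omega_nh(\lambda\log\rho)\rho^{n-1}d\rho$, where $h$ is periodic,
has mean one, and lies between two positive constants. As noted in
Section~\ref{s2}, it satisfies $({\bf VD})^n_{C_0}$.

For locally absolutely continuous $u$ on $\R$ and $p\le\infty$, put
\begin{gather*}
A(u):=\int_\R\bigl(|u|e^{2t/\alpha}\bigr)^qh\,dt,\qquad
E(u):=\int_\R u^2e^{2t}h\,dt,\\
\mathcal K_p(h):=\sup\bigl\{A(u)^{1/q}E(u)^{-1/\alpha}:\
\|u'\|_{L^p(h\,dt)}\le1,\ 0<E(u)<\infty\bigr\}.
\end{gather*}
The substitution $t=\lambda\log\rho$ shows that \eqref{three} holds with
$C=c_\lambda\mathcal K_p(h)$, where
$c_\lambda:=\lambda^{-\theta}(n\omega_n/\lambda)^{-1/N}$.

\begin{step}\rm
We first bound $K$ from below by means of a tent function. For $H>0$ let
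\[
F_H(s):=(H-|s|)_+^2e^{2s},\qquad
\Phi(H):=\int_\R F_H\,ds=\tfrac12\sinh2H-H .
\]
The function $\Phi(H)/H^\alpha$ is a sum of powers of $H$ with positive
coefficients. It is strictly convex in $\log H$ and tends to infinity at
$0$ and at $\infty$. So $H\Phi(H)^{-1/\alpha}$ attains its maximum
$\Gamma$ at a unique point $H_*$. Testing the Euclidean inequality with
$u(t)=(H_*-|t|)_+$, and keeping only $t>0$ in the integral on its left
side, we get
\begin{equation}\label{tent}
K\ge c_\lambda\,\Gamma\left(\frac{H_*}{q+1}\right)^{\frac1q}
(2H_*)^{-\frac\theta p}.
\end{equation}
\end{step}

\begin{step}\rm
Let $\chi$ be the $1$-periodic function equal to $4$ on
$[-\frac18,\frac18]$ and to $0$ on $(\frac18,\frac78)$. The periodic
solution of $-\psi''=\chi-1$ with mean zero is given by
\[
\psi(y)=\tfrac7{128}-\tfrac32y^2\ \text{ on }[-\tfrac18,\tfrac18],\qquad
\psi(y)=\tfrac12(y-\tfrac12)^2-\tfrac5{128}\ \text{ on }[\tfrac18,\tfrac78].
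\]
Thus $128\psi\ge4$ where $\chi=4$, and $128\psi\ge-5$ everywhere. Define
\[
\eps:=\frac{\log q}q,\qquad
\tau:=\left(\frac{32\alpha\Phi(H_*)}{H_*}\,\eps\right)^{\frac12},\qquad
h(t):=q^{-16}+(1-q^{-16})\chi(t/\tau),
\]
and $\Phi_h(H,t):=\int_\R F_H(s)h(t+s)\,ds$. We claim that, for large
$q$,
\begin{equation}\label{claim}
H\,\Phi_h(H,t)^{-\frac1\alpha}\,h(t)^{\frac1{2(q-1)}}\le\Gamma e^{-2\eps}
\qquad\text{for all }H>0,\ t\in\R .
\end{equation}

If $H\le2\tau$, then $\Phi_h\ge q^{-16}\Phi(H)\ge\frac23q^{-16}H^3$. So
$H^\alpha/\Phi_h\le\frac32q^{16}(2\tau)^{\alpha-3}$, which tends to $0$
because $\alpha\ge36$. If $H\ge2\tau$, then $h$ has integral at least
$H/4$ over every interval of length $H/2$. Restricting to
$s\in[H/4,3H/4]$, we find $H^\alpha/\Phi_h\le64H^{\alpha-3}e^{-H/2}$.
Since $h\le4$, it suffices to prove \eqref{claim} for $H$ in a compact
subinterval of $(0,\infty)$ which does not depend on $q$.

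The distribution $F_H''$ is the sum of a point mass $-4H$ at $0$ and a
compactly supported function of bounded variation. We integrate by parts
twice and use that $\psi$ has mean zero. This gives, uniformly in $t$ and
in such $H$,
\[
\Phi_h(H,t)=\Phi(H)+4(1-q^{-16})H\tau^2\psi(t/\tau)+O(\tau^3).
\]
With $g(H):=H\Phi(H_*)/(H_*\Phi(H))$, the logarithm of the left side of
\eqref{claim} is therefore
\[
\log\bigl(H\Phi(H)^{-1/\alpha}\bigr)-128\,\eps\,g(H)\psi(t/\tau)
+\frac{\log h(t)}{2(q-1)}+o(\eps).
\]
Fix a neighborhood of $H_*$ on which $|g-1|\le1/10$. Outside it, the
first term is at most $\log\Gamma-c$ and the others tend to $0$. Inside
it, the sum is at most $\log\Gamma-3.6\,\eps+o(\eps)$ where
$\chi(t/\tau)=4$, and at most $\log\Gamma+5.5\,\eps-8\eps+o(\eps)$ where
$\chi(t/\tau)=0$. This proves \eqref{claim}.
\end{step}

\begin{step}\rm
Next we estimate $\mathcal K_\infty(h)$. Let $u$ be $1$-Lipschitz with
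$0<E(u)<\infty$. The quotient $A^{1/q}E^{-1/\alpha}$ is invariant under
translation by $\tau$, so for large $q$ we may assume $1\le E(u)\le2$.
Since $|u(t+s)|\ge(|u(t)|-|s|)_+$, we have
$E(u)\ge e^{2t}\Phi_h(|u(t)|,t)$. Hence \eqref{claim} yields
\[
|u(t)|e^{2t/\alpha}h(t)^{\frac1{2(q-1)}}
\le\Gamma e^{-2\eps}E(u)^{\frac1\alpha}\qquad\text{for all }t\in\R .
\]
In particular $|u(0)|\le c$, with $c$ independent of $q$. Using
$|u(t)|\le c+|t|$ for $t<0$ and the Cauchy-Schwarz inequality for $t>0$,
we get $\int_\R|u|e^{2t/\alpha}h^{1/2}dt\le c$. Consequently
$A(u)\le c\,(\Gamma e^{-2\eps}E(u)^{1/\alpha})^{q-1}$, and so
$\mathcal K_\infty(h)\le\Gamma(c/q^2)^{1/q}$, still with $c$ independent
of $q$. We now fix $q$ so large that
\begin{equation}\label{gap}
\mathcal K_\infty(h)<\Gamma\left(\frac{H_*}{q+1}\right)^{\frac1q}.
\end{equation}
\end{step}

\begin{step}\rm
With $q$ and $h$ fixed, we show that
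$\limsup_{p\to\infty}\mathcal K_p(h)\le\mathcal K_\infty(h)$. Let
$2\le p_j\to\infty$, and let $u_j$ satisfy
$\|u_j'\|_{L^{p_j}(h\,dt)}\le1$ and $1\le E(u_j)\le2$. Then
\[
|u_j(t)-u_j(s)|\le q^{16/p_j}|t-s|^{1-1/p_j}.
\]
So the $u_j$ are uniformly $\frac12$-H\"older on unit intervals, and
$|u_j|\ge|u_j(t)|/2$ on an interval about $t$ of length
$c\min\{1,u_j(t)^2\}$. The bound on $E(u_j)$ then gives
$|u_j(t)|\le ce^{-t/2}$ for $t\ge0$, and hence $|u_j(t)|\le c(1+|t|)$ for
$t\le0$. A subsequence converges locally uniformly to a $1$-Lipschitz
function $u$. We have $A(u_j)\to A(u)$ by dominated convergence, since
$2/\alpha<1/2$, and $E(u)\le\liminf_jE(u_j)$ by Fatou's lemma. This
proves the assertion.

By \eqref{tent} and \eqref{gap}, we can therefore fix a large $p$ for
which $K/C\ge1+c$, with $c>0$ independent of $\lambda$. As $h$ is
periodic with mean one,
\[
\Theta(\rho)=\int_0^1h(\lambda\log\rho+\lambda\log y)\,ny^{n-1}dy
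\longrightarrow1\qquad\text{as }\lambda\to\infty,
\]
uniformly in $\rho$. For large $\lambda$ we obtain
$\sup_\rho\Theta(\rho)<(K/C)^N$, which proves (ii). \hfill$\square$
\end{step}

\end{document}
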